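\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\vi}{\vskip 0.1in \noindent}

\title{On uniformly recurrent subgroups and minimal actions on continua\footnote{AMS
Subject Classification: 37B05, 20E99, 54F15}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which uniformly recurrent subgroups of a countable group are
stability systems of minimal actions on connected compact metric spaces.
In contrast with the totally disconnected case, there is an obstruction, and it
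occurs even for weakly mixing uniformly recurrent subgroups of the free group.
When the obstruction vanishes, the space can be chosen to be one-dimensional.
The same construction shows that every countably infinite group has a free,
minimal, topologically mixing action on the Menger curve that preserves a
probability measure.
\end{abstract}

\textbf{Keywords.} uniformly recurrent subgroups, minimal actions, Menger curve

\section{Introduction}
Let $\G$ be a countably infinite group, acting by conjugation on the compact
space $\Sub(\G)$ of its subgroups. Following Glasner and Weiss \cite{GW}, a minimal
closed invariant set $Z\subset\Sub(\G)$ is called a {\it uniformly recurrent
subgroup} (URS). Suppose that $\G$ acts minimally on a compact metric space $X$.
Let $X^0$ consist of the points $x$ such that each element of $\Stab(x)$ is the
identity near $x$. This is a dense invariant $G_\delta$-set. The closure of
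$\{\Stab(x):x\in X^0\}$ is a URS, the {\it stability system} of the action \cite{GW}.

Glasner and Weiss asked whether all URS's arise in this way. Elek \cite{E1} showed
that they do for finitely generated groups, and Matte Bon and Tsankov \cite{MT}
did so for all locally compact groups. For countable groups these constructions give
totally disconnected spaces. They leave open what the stabilizers of a minimal
action on a manifold, or on any {\it continuum} (compact connected metric space),
can be. We solve the realization problem for continua.

Call a URS $Z$ {\it linked} if there is a closed invariant set $W\subset\Sub(\G)$
such that
\begin{itemize}
\item $Z$ is the only minimal subset of $W$;
\item whenever $Z$ is split into two nonempty clopen parts, some $L\in W$
contains a member of each part as a subgroup.
\end{itemize}
A URS with a member of finite index can only be realized on a finite space, so we
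exclude this case.

\begin{theorem}\label{t1}
Let $Z$ be a URS of $\G$ whose members have infinite index. The following are
equivalent.
\begin{enumerate}
\item[(a)] $Z$ is the stability system of a minimal action on a continuum.
\item[(b)] $Z$ is linked.
\item[(c)] $Z$ is the stability system of a minimal action on a one-dimensional
continuum.
\end{enumerate}
If $Z$ carries an invariant probability measure, then the action in (c) can be
chosen to carry one as well.
\end{theorem}

\noindent
Both alternatives occur for infinite URS's of $\Z\wr\Z$ and of the free group of
rank two (Proposition \ref{examples}). In particular, these groups have weakly mixing
URS's that come from no minimal action on a connected closed manifold.
For manifolds we obtain only this necessary condition. We do not decide which linked
URS's are realized on them.

Our second result concerns the trivial URS. Hjorth and Molberg \cite{HM} found, for
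every countable group, a free Cantor action with an invariant probability measure,
and Elek \cite{E2} made such an action minimal. We show that the Cantor set can be
replaced by its connected and locally connected analogue.

\begin{theorem}\label{t2}
Every countably infinite group has a free, minimal, topologically mixing action on
the Menger curve that preserves a Borel probability measure.
\end{theorem}

\noindent
Here free means that all points have trivial stabilizer. Minimal homeomorphisms of
the Menger curve go back to Anderson \cite{An2}.

As in \cite{E1}, our points are colored Schreier graphs. We obtain minimality by
forcing patterns to occur with bounded gaps, an idea familiar from the study of
strongly irreducible subshifts \cite{FT}, \cite{GTWZ}. The main step is to
force the patterns while keeping the set of colorings connected under changes at
single vertices (Proposition \ref{plant}).

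\section{Linked uniformly recurrent subgroups}
Fix a symmetric subadditive length function $|\cdot|:\G\to\{0,1,2,\dots\}$ that
vanishes only at $1$ and has finite balls $B_r=\{\g:|\g|\leq r\}$. For
$H\in\Sub(\G)$ we call the elements of $\G/H$ {\it vertices} and the coset $H$
the {\it root}. We use the metric $d(u,v)=\min\{|\g|:\g u=v\}$, so $B_rK$ is the
$r$-neighborhood of a set $K\subset\G/H$.

\begin{propo}\label{nec}
The stability system $Z$ of a minimal action on a continuum $X$ is linked.
\end{propo}
\proof
Let $C\subset X\times Z$ be the closure of $\{(x,\Stab(x)):x\in X^0\}$. It is
invariant and projects onto both factors, and $H\leq\Stab(x)$ for all $(x,H)\in C$.
Let $W$ be the closure of $\{\Stab(x):x\in X\}$.

Suppose that $Z$ is split into two nonempty clopen parts. The corresponding parts
of $C$ project to two nonempty closed sets covering $X$. These sets have a common
point $x$, and $\Stab(x)$ contains a member of each part.

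Now let $L\in W$. By compactness there is $(x,H)\in C$ with
$H\leq L\leq\Stab(x)$. Choose $y\in X^0$ and $g_i\in\G$ with $g_ix\to y$. An element
of $\Stab(y)$ is the identity near $y$, so it belongs to $g_iHg_i^{-1}$ for
large $i$. An element outside $\Stab(y)$ lies outside $\Stab(g_ix)$ for large $i$.
Hence $g_iLg_i^{-1}\to\Stab(y)\in Z$, and $Z$ is the only minimal subset of $W$.
\qed

\vi
Let $Z$ be linked by $W$. Passing to a closed invariant subset, we always assume
that each $L\in W$ contains a member of $Z$. We say that $L\in W$ is
{\it $T$-regular} if $H\cap B_T=L\cap B_T$ for all $H\in Z$ with $H\leq L$. A vertex
of $\G/L$ is $T$-regular if its stabilizer is.

\begin{lemma}\label{regular}
For every $T$ there is $T'$ such that, for all $L\in W$, every ball of radius $T'$ in
$\G/L$ contains a $T$-regular vertex.
\end{lemma}
\proof
The closed set $Z$ contains the intersection of any chain of its members, so it has
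an element $H_0$ that is minimal under inclusion. If $L_i\to H_0$, $H_i\in Z$ and
$H_i\leq L_i$, then every limit point of $(H_i)$ is contained in $H_0$, and so
$H_i\to H_0$. Thus all members of $W$ in some open neighborhood of $H_0$ are
$T$-regular. Every orbit closure in $W$ contains $Z$, so finitely many translates of
this neighborhood cover $W$. \qed

\begin{lemma}\label{prox}
If a linked URS $Z$ is split into two nonempty clopen parts, then there are $H,H'$
in different parts such that the diagonal is the only minimal subset of the
orbit closure of $(H,H')$ in $Z\times Z$.
\end{lemma}
\proof
Take $H,H'$ from different parts inside a common member of $W$. Every pair in the
orbit closure again lies inside a common member of $W$. By Lemma \ref{regular}, it has
conjugates arbitrarily close to the diagonal. \qed

\vi
In particular, a distal URS with more than one point is never linked.
For further examples, let $\G=\Z\wr\Z$. For $x\in\{1,\dots,k\}^\Z$ let
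$H_x=\bigoplus_{i\in\Z}x_i\Z$, a subgroup of the base group. The map $x\mapsto H_x$
identifies each minimal subshift $S$ with a URS $Z_S$, on which the base group acts
trivially. Taking preimages, we can also view $Z_S$ as a URS of the free group of
rank two. Recall that King \cite{Ki} constructed an infinite minimal subshift $S$
in which every pair of points from different orbits has a dense orbit in
$S\times S$. Such a subshift is weakly mixing.

\begin{propo}\label{examples}
If $S$ is a Sturmian subshift, then $Z_S$ is linked. If $S$ is King's subshift, then
$Z_S$ is not linked.
\end{propo}
\proof
A Sturmian subshift maps continuously onto the circle. The fibers with more than one
point are the shifts of a single pair $\{x,x'\}$, and $x,x'$ differ in two
coordinates. Since the circle is connected, every splitting of $S$ into two nonempty
clopen parts separates one of these fibers. We have $H_x+H_{x'}=H_{x''}$, where
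$x''$ differs from $x$ in finitely many coordinates. So the orbit closure of
$H_{x''}$ can serve as $W$.

In King's subshift, the orbit closure of any pair of distinct points contains the
graph of a nonzero power of the shift. Lemma \ref{prox} applies. \qed

\section{Flexible spaces of colored Schreier graphs}
From now on, $Z$ is a URS linked by $W$, and its members have infinite index.
We identify a coloring $c$ of $\G/H$ with a right $H$-invariant function on $\G$.
The group acts by $(\g c)(g)=c(g\g)$ and $\g(H,c)=(\g H\g^{-1},\g c)$. This moves the
root to $\g H$. The {\it $r$-view} of $(H,c)$ at a vertex $v$ consists of the set
$\Stab(v)\cap B_r$ and the function $\g\mapsto c(\g v)$ on $B_r$.

A {\it model} with parameters $p,q,\rho$ is the set $Y$ of all pairs $(H,c)$, with
$H\in Z$ and
$$c:\G/H\to\{0,1/q,2/q,\dots,1\}^p,$$
whose $\rho$-views at all vertices belong to a prescribed list. It is compact and
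invariant. The {\it radius} $\rho$ can be increased without changing the set $Y$.
For any set $Y$ of pairs we write $Y(H)=\{c:(H,c)\in Y\}$.

A {\it site} is a vertex together with one of the $p$ coordinates. A {\it move}
changes the value at one site by $\pm1/q$. A {\it walk} is a finite sequence in $Y(H)$
whose consecutive members differ by a move. Its {\it support} is the set of vertices
at which moves are made. If a walk from $c$ has support $E$, and $e\in Y(H)$ agrees
with $c$ on $B_{2\rho}E$, then the same moves form a walk from $e$.

We call $Y$ {\it good} if it has the following three properties.
\begin{itemize}
\item It is {\it flexible}: there is a constant $b$ such that, whenever
$K,F\subset\G/H$ are finite and $c,c'\in Y(H)$ agree on $B_bK$, some walk with support
disjoint from $K$ leads from $c$ to a coloring that agrees with $c'$ on $F$.
The set $K$ may be empty.
\item It is {\it inhabited}: for each $L\in W$ there is a right $L$-invariant
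function that belongs to $Y(H)$ for all $H\in Z$ with $H\leq L$. In particular,
every $Y(H)$ is nonempty.
\item It carries an invariant probability measure if $Z$ does.
\end{itemize}

Now consider a coloring $c:\G/H\to[0,1]^p$. A site is {\it fractional} if its value is
not a multiple of $1/q$. A {\it rounding} of $c$ replaces the value at each fractional
site by one of the two adjacent multiples. A {\it partial rounding} does this at some
of the fractional sites. Let $|Y|$ be the set of pairs $(H,c)$, with $H\in Z$, such that
\begin{itemize}
\item distinct fractional sites lie at vertices more than $2\rho$ apart;
\item every rounding of $c$ belongs to $Y(H)$.
\end{itemize}
The set $|Y|$ is compact, invariant and closed under partial rounding. Increasing
the radius can only make it smaller.

\begin{lemma}\label{conn}
If $Y$ is good, then $|Y|(H)$ is a nonempty continuum for every $H\in Z$.
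\end{lemma}
\proof
The segment between two consecutive members of a walk lies in $|Y|(H)$. By
flexibility, $Y(H)$ lies in the closure of one path component. Every other point of
$|Y|(H)$ is joined to its roundings by segments in $|Y|(H)$. \qed

\vi
We need three operations on good models. The first is the {\it subdivision} $Y'$,
which consists of the elements of $|Y|$ whose values are multiples of $1/(2q)$. It is a
model with parameters $p,2q,2\rho$.

\begin{lemma}\label{subdiv}
If $Y$ is good, then so is $Y'$, and $Y\subset Y'$, $|Y'|\subset|Y|$. Moreover, let
$c,c'\in Y'(H)$ have roundings $e,e'\in Y(H)$, and let $F$ be finite. Suppose that a
walk in $Y$ leads from $e$ to a coloring that agrees with $e'$ on $B_{4\rho}F$. Then
a walk in $Y'$ leads from $c$ to a coloring that agrees with $c'$ on $F$, and each of
its members is within $1/(2q)$, at all sites, of a member of the given walk.
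\end{lemma}
\proof
Let $x\in|Y'|(H)$. Replace each value that is not a multiple of $1/q$ by the midpoint of
the two adjacent multiples. The result is a rounding of $x$ for the finer grid, so it
lies in $Y'(H)\subset|Y|(H)$. For the coarser grid it has the same fractional sites and
the same roundings as $x$. Hence $|Y'|\subset|Y|$.

Let the given walk have support $E$ and last member $f$. Put
$$D=E\cup\{v\in F:c(v)\neq c'(v)\},\qquad D^+=B_{4\rho}D.$$
First round $c$ to $e$ on $D^+$, one site at a time. Then make the given moves.
Finally, change $e'$ to $c'$ on $F\cap D^+$, one site at a time. The result agrees with
$c'$ on $F$.

To check that this is a walk in $Y'$, consider a ball of radius $2\rho$. If it misses
$D$, then it always shows a partial rounding of $c$. If it meets $D$, then it lies in
$D^+$. In this case it shows a partial rounding of $c$ in the first phase, and a member
of the given walk in the second. In the third phase it shows a partial rounding of $c'$
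if it meets $F$, and it shows $f$ otherwise. So all views are allowed. The distance bound
is clear from the construction.

The new support lies in $D^+$. If $c=c'$ on $B_{b+4\rho}K$, round both colorings down
and choose $E$ disjoint from $B_{4\rho}K$. Then $D^+$ misses $K$, so $Y'$ is flexible.
The other two properties follow from $Y\subset Y'$. \qed

\vi
The second operation adds coordinates, using the same grid. We either add one
{\it unconstrained coordinate}, or, only when $Z=W=\{\{1\}\}$, we add
{\it $n$-separating coordinates}. The latter are $k=|B_n|$ new coordinates, subject to
the rule that distinct vertices at distance at most $n$ receive distinct vectors.

\begin{lemma}\label{add}
Adding coordinates to a good model gives a good model. Its walks can be chosen to
follow a given walk in the old coordinates and then move only the new ones.
\end{lemma}
\proof
The rules for the old and the new coordinates are independent, so it is enough to
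treat the new ones. The unconstrained case is clear, using the zero function.

Separating coordinates form a proper coloring of a graph of degree $k-1$ on $\G$. The
colors are the vertices of a Cartesian product of $k$ paths. This product is
$k$-connected \cite{Sa} and has at least $k+1$ vertices. So moves at a single vertex
$v$ can take its color to any color not used by its neighbors. To give $v$ the
color $c'(v)$, first give some other color to each neighbor that currently has the
color $c'(v)$, and then recolor $v$. Since $c'$ is proper, this never changes a vertex
that already agrees with $c'$. This proves flexibility. Greedy coloring in the order of
independent uniform labels gives an invariant random proper coloring. \qed

\vi
The third operation forces recurrence. Let $O\subset Y$ be a nonempty relatively clopen
set. We say that $O$ {\it occurs} in $(H,c)$ at the vertex $gH$ if $g(H,c)\in O$.

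\begin{lemma}\label{local}
If $Y$ is good, then there is $s$ with the following property. For every $(H,c)\in Y$
and every vertex $u$, some walk supported in $B_su$ leads from $c$ to a coloring in which
$O$ occurs at a vertex of $B_su$. The walk can be chosen as a function of a view of
bounded radius at $u$.
\end{lemma}
\proof
Consider the pairs in $Y$ from which some walk leads to an occurrence of $O$. They form
an open invariant set. If $(H_1,c_1)\in O$, then by flexibility this set contains the
whole fiber over $H_1$. Its complement therefore projects to a proper closed invariant
subset of $Z$, and must be empty. By compactness, finitely many sequences of moves
suffice, each on a clopen set. Apply this with $u$ as the root. \qed

\begin{propo}\label{plant}
Let $Y$ be good, let $O$ be as above and let $m\geq1$. Let $Y^R\subset Y$ be the model
of those pairs in which $O$ occurs at some vertex of every ball of radius $R$. For
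large $R$, the model $Y^R$ is good, and the following hold for all $H\in Z$ and all
$K\subset\G/H$ with $|K|\leq m$.
\begin{enumerate}
\item[(i)] Every member of $Y(H)$ agrees on $K$ with a member of $Y^R(H)$.
\item[(ii)] Let $c,c'\in Y^R(H)$ and let $F$ be finite. Suppose that a walk in $Y$ with
support $E$ leads from $c$ to a coloring that agrees with $c'$ on $B_{3R}F$. Then a walk
in $Y^R$ supported in $B_{3R}E$ leads from $c$ to a coloring that agrees with $c'$ on
$F$, and each of its members agrees on $K$ with a member of the given walk.
\end{enumerate}
\end{propo}
\proof
Increase $\rho$ so that occurrence of $O$ depends only on the $\rho$-view. Take $s$ from
Lemma \ref{local} and put $t=s+2\rho$. Call a set of vertices {\it separated} if its
points are more than $2t$ apart. Let $U\subset\G/H$ be a maximal separated set.
Since $Z$ is compact and its members have infinite index, there is $R_0$ such that all
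balls of radius $R_0$ have more than $(m+1)|B_{2t}|$ vertices. Hence, for
$R\geq R_0+2t+s+\rho$,
\begin{equation}\label{many}
\mbox{every vertex is within $R-s-\rho$ of at least $m+2$ points of $U$.}
\end{equation}
At most $m$ of the balls $B_su$, $u\in U$, meet $K$.

We say that $u\in U$ is {\it served} in $e\in Y(H)$ if $O$ occurs within $s+\rho$ of $u$.
A {\it decoration} of $e$ at $u$ is the trivial walk if $u$ is served, and otherwise a
walk from $e$, supported in $B_su$, at the end of which $u$ is served. Decorations exist
by Lemma \ref{local}. Whether a sequence of moves is a decoration at $u$ depends only on
the coloring of $B_tu$. So decorations at different points of $U$ can be done and undone
independently. Moreover,
\begin{equation}\label{keep}
\mbox{every occurrence of $O$ in $e$ persists at all stages of its decorations.}
\end{equation}
Indeed, if the $\rho$-ball around an occurrence meets $B_su$, then $u$ is served and
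nothing is changed in $B_su$.

\vi
{\it Proof of (i).} Decorate at all $u\in U$ with $B_su\cap K=\emptyset$, and use
(\ref{many}).

\vi
{\it Proof of (ii).} Let the given walk be $c=e_0,e_1,\dots,e_l$. Consider the finite set
$$U_0=\{u\in U:\ d(u,E)\leq2R+\rho,\ B_su\cap K=\emptyset\}.$$
First decorate $e_0$ at the points of $U_0$, one after the other. By (\ref{keep}), we
stay in $Y^R$.

Suppose that we have reached $e_i$ decorated at all points of $U_0$, and that the next
move of the given walk is at the vertex $v$. At most one $u\in U_0$ is within $t$ of $v$.
Undo the decoration at $u$, make the move, and decorate at $u$ again. If there is no
such $u$, just make the move. The other decorations are also decorations of $e_{i+1}$,
so we reach $e_{i+1}$ decorated at all points of $U_0$.

We claim that each ball $B_Rw$ contains an occurrence throughout this process. If
$d(w,E)>R+\rho$, then its occurrences in $c$ are present in every $e_i$, and they persist
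by (\ref{keep}). Otherwise (\ref{many}) gives two points of $U_0$ within $R-s-\rho$ of
$w$, and at any time at least one of them is served.

Finally, undo the decorations of $e_l$ at those $u$ for which $B_su$ meets $F$. If
$d(w,F)>R$, the preceding argument still applies to $B_Rw$. If $d(w,F)\leq R$, then
$e_l=c'$ on $B_{R+\rho}w$, and (\ref{keep}) gives an occurrence in $B_Rw$. The last
coloring agrees with $c'$ on $F$. All decorations are supported in $B_{3R}E$ and miss
$K$. This proves (ii).

\vi
{\it The model $Y^R$ is flexible.} Let $K'$ be any finite set, and suppose that $c=c'$ on
$B_{b+3R}K'$. Choose the walk in $Y$ so that $E$ misses $B_{3R}K'$, and apply (ii) with
$K=\emptyset$.

\vi
{\it The model $Y^R$ is inhabited.} Let $L\in W$ and let $c$ be a coloring of $\G/L$
witnessing that $Y$ is inhabited. We first modify $c$ near one $2t$-regular vertex $u$.
Conjugating, we may assume that $u$ is the root. Choose $H\in Z$ with $H\leq L$, and let
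$\hat c\in Y(H)$ be obtained from $c$ by Lemma \ref{local} at the root. The map
$\G/H\to\G/L$ is a bijection between the $t$-balls around the roots. So there is a
coloring $c'$ of $\G/L$ that equals $c$ outside $B_su$ and, as a function on $\G$, equals
$\hat c$ on $B_t$.

Let $H'\in Z$, $H'\leq L$, and consider a vertex $gH'$. If $d(gL,u)>s+\rho$, then its
$\rho$-view has not changed. Otherwise $g=\g h$ with $|\g|\leq s+\rho$ and $h\in L$. By
regularity, $hH'h^{-1}$ and $H$ have the same intersection with $B_{2t}$. Hence the
$\rho$-view of $(H',c')$ at $gH'$ is that of $(H,\hat c)$ at $\g H$. Thus $c'\in Y(H')$,
and $O$ occurs within $s$ of every preimage of $u$ in $\G/H'$.

Now make this modification at all points of a maximal separated set of $2t$-regular
vertices of $\G/L$. The modifications do not interact. Take $T'$ from Lemma
\ref{regular} for $T=2t$. If $R\geq T'+2t+s$, the result lies in $Y^R(H')$ for all
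$H'\in Z$ with $H'\leq L$.

\vi
{\it Invariant measures.} Sample $(H,c)$ from an invariant measure on $Y$ and give the
vertices independent uniform labels. Greedy selection in the order of the labels yields
a maximal separated set $U$. Applying the walks of Lemma \ref{local} at all points of $U$
gives an invariant measure on $Y^R$. \qed

\section{The proof of Theorem \ref{t1}}
By Proposition \ref{nec}, it remains to construct the action in (c) for a linked $Z$.
We define good models $Y_n$ with parameters $p_n$, $q_n=2^n$ and $\rho_n\geq n$.
Let $Y_0$ have one unconstrained coordinate. Given $Y_n$, proceed as follows.
\begin{itemize}
\item Subdivide $Y_n$.
\item Add $n$-separating coordinates if $Z=\{\{1\}\}$, in which case we take $W=Z$.
Otherwise add an unconstrained coordinate. Call the result $Y_n^*$.
\item Only finitely many $n$-views appear in $Y_n^*$. Applying Lemma \ref{local} at
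vertices far apart, we find one element of $Y_n^*$ that shows all of them. Let $O$ be a
clopen neighborhood of it whose elements all have this property. Let
$Y_{n+1}\subset Y_n^*$ be given by Proposition \ref{plant} for this $O$ and $m=n+1$,
with radius at least $2\rho_n+1$.
\end{itemize}
Let $Q=[0,1]^\N$. Let $\tX_n$ be the set of pairs $(H,c)$, $c:\G/H\to Q$, whose first $p_n$
coordinates belong to $|Y_n|$. These compact invariant sets decrease with $n$. Put
$$\tX=\bigcap_n\tX_n,\qquad X=\bigcup_{H\in Z}\tX(H)\subset Q^\G.$$
Then $X$ is a factor of $\tX$. If $Z$ carries an invariant probability measure, then so
does each $\tX_n$, and hence so do $\tX$ and $X$. For $(H,c)\in\tX$, let $[c]_n\in Y_n(H)$
be obtained by rounding the first $p_n$ coordinates of $c$ down to multiples of $1/q_n$.
The next three lemmas complete the proof.

\begin{lemma}
The actions on $\tX$ and $X$ are minimal.
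\end{lemma}
\proof
Let $(H,c),(H',c')\in\tX$. The $n$-view of $(H,[c]_{n+1})$ at the root appears in
$(H',[c']_{n+1})$. So a translate of $(H',c')$ has its subgroup equal to $H$ on $B_n$, and
its first $p_{n+1}$ coordinates within $1/q_{n+1}$ of those of $c$ on $B_n$. Let
$n\to\infty$. \qed

\begin{lemma}\label{stab}
The stability system of $X$ is $Z$. If $Z=\{\{1\}\}$, then the action is free.
\end{lemma}
\proof
If $Z=\{\{1\}\}$, the separating coordinates give $c(\g)\neq c(1)$ for all $c\in X$ and
all $\g\neq1$. So the action is free.

Otherwise, consider the closed sets
$$C_\g=\{(H,c)\in\tX:\ \g\notin H,\ \g c=c\}.$$
Suppose that one of them has an interior point. Then finitely many of its translates
cover $\tX$, so $\tX=\bigcup_{\g\in B_n}C_\g$ for some $n$. But $Y_n^*$ has an $n$-view
whose last coordinate is $1$ at the center and $0$ at all other vertices. This view is
shown at the root by $(H,[c]_{n+1})$ for some $(H,c)\in\tX$. Then $c(\g)\neq c(1)$ for all
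$\g\in B_n\setminus H$, a contradiction.

Thus $\Stab(c)=H$ on a dense $G_\delta$-subset of $\tX$. The preimage of $X^0$ in $\tX$
is a nonempty invariant $G_\delta$-set, so it is dense too. Hence $\Stab(c)\in Z$ for some
$c\in X^0$. Two URS's that meet are equal. \qed

\begin{lemma}
The space $X$ is a one-dimensional continuum.
\end{lemma}
\proof
By Lemma \ref{conn}, each $\tX(H)$ is a decreasing intersection of nonempty continua, so
it is a nonempty continuum. Suppose that $X$ is split into two nonempty clopen parts. Each
$\tX(H)$ lies in one of them, and this splits $Z$ into two nonempty closed parts. Choose
$H,H'$ from different parts inside a common $L\in W$. Since the models are inhabited,
$\tX_n(H)\cap\tX_n(H')\neq\emptyset$ for all $n$. By compactness
$\tX(H)\cap\tX(H')\neq\emptyset$, a contradiction.

Let $\pi_n$ restrict $c\in X$ to $B_n$ and to the first $p_n$ coordinates. As
$\rho_n\geq n$, a ball of radius $n$ contains at most one fractional site. So $\pi_n(X)$
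lies in a finite union of segments. The diameters of the fibers of $\pi_n$ tend to zero
uniformly, and therefore $\dim X\leq1$. By Lemma \ref{stab}, $X$ has an infinite orbit, so
it is not a point. \qed

\section{Free actions on the Menger curve}
Let $Z=\{\{1\}\}$. We already know that the action on $X$ is free and minimal and
preserves a probability measure. We identify $X$ by the following characterization.

\begin{theorem}[Anderson \cite{An1}, Bestvina \cite{Be}]\label{menger}
A one-dimensional, locally connected continuum is homeomorphic to the Menger curve if any
two paths in it can be uniformly approximated by paths with disjoint images.
\end{theorem}

\noindent
For finite $K\subset\G$, let $\|x-x'\|_{K,n}$ be the largest difference between $x$ and
$x'$ on $K$ in the first $p_n$ coordinates. Let $b_n$ be a flexibility constant of $Y_n$.

\begin{lemma}\label{small}
Let $|K|\leq n$, and let $x,x'\in X$ satisfy $\|x-x'\|_{B_{b_n}K,n}<1/q_n$. Then $x$ and
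$x'$ lie in a continuum $C\subset X$ such that $\|y-x\|_{K,n}\leq2/q_n$ for all $y\in C$.
In particular, $X$ is locally connected.
\end{lemma}
\proof
Two numbers less than $1/q_n$ apart have a common rounding. So $x$ and $x'$ have roundings
$c_n,c_n'\in Y_n$ that agree on $B_{b_n}K$. Choose roundings $c_k,c_k'\in Y_k$ for $k>n$
inductively, always rounding a given site in the same direction. Then $c_k$ is a rounding
of the first $p_k$ coordinates of $c_{k+1}$, and likewise for $c_k'$.

We claim that for all $k\geq n$ and all finite $F$, a walk in $Y_k$ leads from $c_k$ to a
coloring that agrees with $c_k'$ on $F$, with all its members $e$ satisfying
$$\|e-c_n\|_{K,n}\leq\sum_{j=n+1}^k1/q_j<1/q_n.$$
For $k=n$ this is flexibility. The step from $k$ to $k+1$ follows from Lemma \ref{subdiv},
Lemma \ref{add} and Proposition \ref{plant}(ii), applied in this order and starting with a
large enough finite set in place of $F$.

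Take $F=B_k$, join consecutive members of the walk by segments, and set the remaining
coordinates to zero. This gives a continuum in $\tX_k$. A subsequence of these continua
converges in the Hausdorff metric, and the limit is the required $C$.

Consequently, sufficiently close points of $X$ lie in a continuum of arbitrarily small
diameter. This implies local connectedness. \qed

\begin{lemma}\label{mix}
Let $K\subset\G$ be finite and let $k\geq2|K|$. For all but finitely many $g\in\G$, and
for all $x,y\in X$, there is $z\in X$ with
$$\|z-x\|_{K,k}<1/q_k,\qquad\|gz-y\|_{K,k}<1/q_k.$$
In particular, the action is topologically mixing.
\end{lemma}
\proof
By flexibility and the compactness of $Y_k\times Y_k$, there is $s$ such that any member of
$Y_k$ can be changed inside $B_s$ to a member that agrees on $K$ with any other given
member. Suppose that $B_sg\cap K=\emptyset$. Applying this to $g[x]_k$ and $[y]_k$, we
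obtain $f\in Y_k$ with $f=[x]_k$ and $gf=[y]_k$ on $K$. By Proposition \ref{plant}(i),
every later model has a member whose first $p_k$ coordinates agree with $f$ on $K\cup Kg$.
Let $z$ be a limit point of these members. \qed

\vi
Now we prove Theorem \ref{t2}. Let $\alpha,\beta:[0,1]\to X$ be paths and let $\e>0$.
Choose $y_\alpha,y_\beta\in X$ with $y_\alpha(1)\neq y_\beta(1)$. Then choose a finite set
$K\ni1$ and an integer $n>|K|$ such that $\|y_\alpha-y_\beta\|_{\{1\},n}>8/q_n$, and such
that any $x,x'$ with $\|x-x'\|_{K,n}\leq4/q_n$ are less than $\e$ apart in a fixed metric
on $X$. Put $K_0=B_{b_n}K$. Take $0=t_0<\dots<t_l=1$ such that on each interval
$[t_i,t_{i+1}]$ both paths vary by less than $1/(3q_n)$ in $\|\cdot\|_{K_0,n}$.

Fix an element $g$ given by Lemma \ref{mix} for the set $K_0$ and some
$k\geq\max(n+2,2|K_0|)$. We obtain points $z_i\in X$ with
$$\|z_i-\alpha(t_i)\|_{K_0,n}<\frac1{4q_n},\qquad
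\|gz_i-y_\alpha\|_{K_0,n}<\frac1{4q_n}.$$
In the first $p_n$ coordinates, $z_i$ and $z_{i+1}$ differ by less than $1/q_n$ on
$K_0\cup K_0g$, and this set contains $B_{b_n}(K\cup\{g\})$. By Lemma \ref{small}, they lie
in the same component of the open set
$$\{z\in X:\ \|z-z_i\|_{K\cup\{g\},n}<3/q_n\}.$$
Components of open sets in a locally connected continuum are path connected. Join $z_i$ to
$z_{i+1}$ inside this set by a path parametrized by $[t_i,t_{i+1}]$. Together these paths
form a path $\alpha'$ within $\e$ of $\alpha$. For every point of $\alpha'$, the first
$p_n$ coordinates of its value at $g$ are within $4/q_n$ of those of $y_\alpha(1)$.

Construct $\beta'$ in the same way, using $y_\beta$ and the same $g$. The values at $g$
show that $\alpha'$ and $\beta'$ have disjoint images. By Theorem \ref{menger}, $X$ is the
Menger curve. \qed

\end{document}
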